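\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\mathbf{G}}
\newcommand{\tH}{\mathbf{H}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\tP}{\mathbf{P}}
\newcommand{\el}{\mathrm{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\id}{\approx}
\newcommand{\emp}{\emptyset}

\begin{document}

\title{\Large Strong completeness of first-order temporal logics\\ over arbitrary linear time flows}
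\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldblatt showed that adding the classical quantifier and identity axioms to the propositional temporal logic of the real line gives a logic that is strongly complete, in countable signatures, for admissible models over the reals. We determine, by an order-theoretic condition, exactly which linear orders can replace the reals in this theorem, and for which sizes of signature. We also show that over every linear order either the corresponding logic is complete or the set of valid formulas is $\Pi^1_1$-hard. For example, a dense order without endpoints has a finitely axiomatised and strongly complete logic if its gaps are finite in number or include a copy of the rationals, and has a $\Pi^1_1$-hard logic otherwise.
\end{abstract}

\section{Introduction}

A logic is \emph{strongly complete} for a class of models when each of its consistent sets of formulas can be satisfied in that class. Any linear order $T$, viewed as a flow of time, has a propositional temporal logic $\Lambda_T$. Adding the classical postulates for quantifiers and identity turns this into a first-order logic $\el_T$. For the real line, Bull \cite{bull} gave finitely many axioms for $\Lambda_\R$, yet a theorem of Scott (see \cite{ghr}) implies that $\el_\R$ is incomplete for standard models over $\R$.

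Goldblatt \cite{gold} recovered completeness by using the \emph{admissible} models of \cite{gm,goldbook}. In these, formulas take their values in a designated algebra of sets of times, and the universal quantifier is a greatest lower bound in that algebra. He proved that in a countable signature $\el_\R$ is strongly complete for admissible models over $\R$. For $\el_\Q$ over $\Q$ this was already known, even with standard models \cite{ghr}. He also proved that admissible validity over $\Z$ is not recursively axiomatisable, and, following a suggestion of Hodkinson, extended this to infinite scattered orders.

Over which flows of time, then, does the completeness theorem hold, and how large can the signature be? We answer both questions. Theorem \ref{main} states that, for every linear order $T$ and infinite cardinal $\kappa$,
\begin{quote}
$\el_T$ is strongly complete for admissible models over $T$, in all signatures of size at most $\kappa$, if and only if $T$ is \emph{$\kappa$-replete}.
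\end{quote}
When $T$ is not $\kappa$-replete, no other sound logic will serve. Repleteness is a condition on the order alone. Divide $T$ into maximal blocks of finitely separated points, counting each gap as an empty block. For countable $\kappa$ the condition says, roughly, that the kinds of block which accumulate at any limit all occur in some interval touching that limit, and that this interval contains a dense shuffle of all of its kinds of block.

Our second result concerns axiomatisability. For every $T$, either $\el_T$ consists of exactly the formulas valid in admissible models over $T$, or the set of those formulas is $\Pi^1_1$-hard (Theorem \ref{dichotomy}). So if admissible validity over a flow has any recursive axiomatisation, then Goldblatt's recipe supplies one. His negative results are strengthened to $\Pi^1_1$-hardness, which for $\Z$ is optimal.

These theorems give explicit answers for dense and for discrete flows without endpoints. In countable signatures, $\el_\R$ is strongly complete over \emph{each} Dedekind complete dense flow of this kind. Deleting finitely many points from $\R$ leaves a flow with a finitely axiomatised strongly complete logic, but the logic of $\R-\Z$ is $\Pi^1_1$-hard. Thus scatteredness is not the only obstacle to completeness, although it is the only one for discrete flows. In particular the lexicographic product $\Q\times\Z$ has a finitely axiomatised strongly complete logic.

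Several of our tools have antecedents. The reduction to propositional logic in Section 3 uses Henkin's witnessing constants \cite{henkin}, and builds its algebra of propositions from sentences as in \cite{gold}. Wolter \cite{wolter1} analysed propositional logics of linear time by partitioning frames into intervals, and the finite case of Lemma \ref{extend}, together with Lemma \ref{axioms}, is a version of that idea. He also studied strong completeness of such logics \cite{wolter2}, relative to all the Kripke frames of a logic rather than to one given flow. The basins of Section 5 are suggested by Jullien's description of ideals of words over a finite alphabet \cite{jullien}. The use in Section 6 of a failure of compactness to define the natural numbers is in the manner of Lindstr\"om \cite{lind}.

Sections 2 and 3 fix the syntax and semantics. Section 4 shows how to move a valuation from one flow to another, and Section 5 proves the main theorem. Section 6 treats axiomatisability and the dense and discrete flows. It ends with a flow whose logic is recursively axiomatisable but not strongly complete.

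\section{Logics}

Our syntax is that of \cite{gold}. A signature consists of constants, function symbols and predicate symbols. Formulas are built from atomic formulas $P\tau_1\cdots\tau_n$ and $\tau\id\tau'$ by $\neg$, $\land$, $\forall x$ and the modalities $\tG$ and $\tH$, whose duals are $\tF$ and $\tP$. We write $\Box\ph$ for $\tH\ph\land\ph\land\tG\ph$, and $\lozenge$ for the dual of $\Box$. The \emph{mirror image} of a formula or argument results from exchanging past and future.

A \emph{logic} is a set of formulas that is closed under modus ponens and the rules taking $\ph$ to $\tG\ph$, $\tH\ph$ and $\forall x\ph$, and that contains all instances of tautologies and of the following schemes and their mirror images:
\[
\begin{array}{ll}
\tG(\ph\to\psi)\to(\tG\ph\to\tG\psi), & \ph\to\tG\tP\ph,\\[2pt]
\forall x(\ph\to\psi)\to(\forall x\ph\to\forall x\psi),\quad & \forall x\ph\to\ph(\tau/x)\quad(\tau\text{ free for }x),\\[2pt]
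\ph\to\forall x\ph\quad(x\text{ not free in }\ph), & \tau\id\tau,\\[2pt]
\tau\id\tau'\to\Box(\tau\id\tau'), & \tau\id\tau'\to(\ph\to\ph').
\end{array}
\]
In the last scheme $\ph$ is atomic and $\ph'$ has $\tau'$ in place of some occurrences of $\tau$. Every logic contains the Barcan formulas for $\tG$ and $\tH$ \cite[\S2]{gold}, and hence contains $\forall x\Box\ph\to\Box\forall x\ph$. A set is \emph{consistent} for a logic if the logic does not contain the negation of any finite conjunction of its members.

A \emph{time flow} is a non-empty strict linear order $T$. For $X\sub T$, let $\tF X$ be the set of points lying before some member of $X$, and $\tP X$ the set of those lying after one. Let $\tG$ and $\tH$ be the dual operations. Using these, a \emph{valuation} $V$, which assigns subsets of $T$ to propositional variables, extends to all propositional formulas. A set $\Gamma$ of such formulas is \emph{satisfiable over $T$} if $\bigcap_{\gamma\in\Gamma}V(\gamma)\ne\emp$ for some $V$, and is \emph{finitely satisfiable} if all its finite subsets are satisfiable.

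Let $\Lambda_T$ be the set of propositional formulas in the variables $p_0,p_1,\dots$ that have value $T$ under all valuations. In any signature, $\el_T$ is the least logic containing all instances of members of $\Lambda_T$. By \cite{bull}, this agrees with the definitions of $\el_\Q$ and $\el_\R$ in \cite{gold}. Let $\Lin$ be the least normal propositional tense logic containing
\[
\tG p\to\tG\tG p,\qquad \tF p\land\tF q\to\tF(p\land q)\lor\tF(p\land\tF q)\lor\tF(\tF p\land q)
\]
and their mirror images. Every countable $\Lin$-consistent set is satisfiable over some time flow \cite{burgess}.

Throughout, $\kappa$ is an infinite cardinal. Call $T$ \emph{$\kappa$-compact} if every set of at most $\kappa$ propositional formulas, in any variables, that is finitely satisfiable over $T$ is satisfiable over $T$. Call $T$ \emph{effectively compact} if this holds for recursively enumerable (r.e.) sets of formulas in $p_0,p_1,\dots$.

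\section{Admissible Models}

A \emph{premodel over $T$} has a non-empty universe $U$ and a Boolean subalgebra $\Prop$ of $\wp T$ closed under $\tG$ and $\tH$. It interprets constants and function symbols in $U$, independently of time, and interprets an $n$-ary predicate symbol $P$ by a function $|P|:U^n\to\wp T$. Under a variable assignment $f$, each formula $\ph$ gets a truth set $|\ph|f\sub T$. For $P\tau_1\cdots\tau_n$ this is the result of applying $|P|$ to the values of the terms. For an identity it is $T$ or $\emp$, according as the two terms have the same value or not. The connectives are interpreted by the corresponding operations on sets, and
\[
|\forall x\ph|f=\bigsqcap_{a\in U}|\ph|f[a/x],\qquad\text{where}\quad
\bigsqcap\mathcal Z=\bigcup\{X\in\Prop:X\sub\textstyle\bigcap\mathcal Z\}.
\]
In particular,
\begin{equation}\label{inst}
|\forall x\ph|f\sub|\ph|f[a/x]\quad\text{for all }a\in U.
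\end{equation}
An \emph{(admissible) model} is a premodel whose truth sets all belong to $\Prop$. It is \emph{standard} if $\Prop=\wp T$. A formula is \emph{valid} in a model if its truth set is $T$ under every assignment.

The logic $\el_T$ is \emph{sound over $T$}: its members are valid in all models over $T$. This is shown in \cite[\S3]{gold} for the postulates of a logic, and is immediate for instances of $\Lambda_T$. A logic is \emph{strongly complete over $T$} if each of its consistent sets is satisfied, at one time under one assignment, in a model over $T$.

For questions of complexity we fix a recursive signature $\cL_0$ with denumerably many symbols of each kind and arity. We write $\Val(T)$ for the set of $\cL_0$-formulas valid in all models over $T$. As in \cite{gold}, a recursively axiomatisable logic is r.e., and the converse holds by Craig's trick.

\begin{lemma}\label{reduce}
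For each set $\Delta$ of formulas in a signature of size at most $\kappa$, there is a set $\Gamma$ of at most $\kappa$ propositional formulas such that, for every time flow $T$:
\begin{enumerate}[\rm(1)]
\item if $\Delta$ is $\el_T$-consistent, then $\Gamma$ is finitely satisfiable over $T$;
\item $\Delta$ is satisfied in some model over $T$ iff $\Gamma$ is satisfiable over $T$.
\end{enumerate}
If $\Delta$ consists of one $\cL_0$-formula, then $\Gamma$ is r.e., uniformly in that formula.
\end{lemma}

\begin{proof}
Replacing free variables by new constants affects neither consistency nor satisfiability, so assume that $\Delta$ consists of sentences. Add further constants in $\om$ stages, so that each sentence $\forall x\ph$ of the final signature has its own constant $\mathsf c$, introduced later than all symbols of $\ph$ and $\Delta$. Its \emph{witness axiom} is
\[
\Box\ph(\mathsf c/x)\to\Box\forall x\ph.
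\]
Let $\Gamma$ consist of $\Delta$, the witness axioms, and all $\Box\psi$ with $\psi$ a sentence in the least logic. Regard these as propositional formulas, whose variables are the atomic sentences and the sentences beginning with $\forall$. The claims about size and enumerability are clear.

(1) We check that $\Gamma$ is $\el_T$-consistent, by adding finitely many witness axioms to $\Delta$ in order of their stages. If the axiom for $\forall x\ph$ were the first to destroy consistency, there would be a consistent sentence $\chi$, not containing $\mathsf c$, that provably implies both $\Box\ph(\mathsf c/x)$ and $\neg\Box\forall x\ph$. Replacing $\mathsf c$ by a fresh variable in a derivation and generalising gives $\chi\to\forall x\Box\ph$. The Barcan formula then makes $\chi$ inconsistent. So $\Gamma$ is consistent. It is therefore finitely satisfiable, since the negated conjunction of an unsatisfiable finite subset would be an instance of a member of $\Lambda_T$.

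(2) Given a model satisfying $\Delta$, interpret the new constants stage by stage. Let the constant for $\forall x\ph$ denote an element at which the truth set of $\ph$ is not $T$, if there is one. If there is none, then $|\forall x\ph|=T$ and any element will do. The truth sets of sentences now give a valuation satisfying $\Gamma$.

Conversely let $V$ satisfy $\Gamma$ at $t_0$. Then $V(\psi)=T$ for each sentence $\psi$ of the least logic. By the identity axioms, $V(\tau\id\tau')$ is $T$ or $\emp$ for closed terms $\tau,\tau'$. Moreover the condition $V(\tau\id\tau')=T$ defines a congruence on closed terms, and $V(P\tau_1\cdots\tau_n)$ depends only on the congruence classes $[\tau_i]$. Define a premodel on the quotient algebra of closed terms by
\[
|P|([\tau_1],\dots,[\tau_n])=V(P\tau_1\cdots\tau_n),\qquad \Prop=\{V(\psi):\psi\text{ is a sentence}\}.
\]
For a sentence $\forall x\ph$ we claim that
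\begin{equation}\label{glb}
V(\forall x\ph)=\bigsqcap_{\tau\text{ closed}}V(\ph(\tau/x)).
\end{equation}
The left side belongs to $\Prop$, and is included in each $V(\ph(\tau/x))$ by the instantiation axiom. Suppose that $V(\psi)$ is also included in each of them. The witness axiom for $\forall x(\psi\to\ph)$ then gives $V(\forall x(\psi\to\ph))=T$. As $\forall x(\psi\to\ph)\to(\psi\to\forall x\ph)$ belongs to the least logic, $V(\psi)\sub V(\forall x\ph)$. This proves \eqref{glb}.

By induction on $\ph$, using \eqref{glb}, we get $|\ph|f=V(\ph(\tau_1/x_1,\dots,\tau_n/x_n))$ whenever the $x_i$ include the free variables of $\ph$ and $fx_i=[\tau_i]$. So the premodel is a model, and it satisfies $\Delta$ at $t_0$.
\end{proof}

\begin{corollary}\label{transfer}
The following are equivalent for a time flow $T$.
\begin{enumerate}[\rm(1)]
\item $T$ is $\kappa$-compact.
\item In every signature of size at most $\kappa$, the logic $\el_T$ is strongly complete over $T$.
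\item In some signature having a unary predicate symbol and $\kappa$ constants, some logic is sound and strongly complete over $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{reduce} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). In a finitely satisfiable set of at most $\kappa$ propositional formulas, replace the variables by distinct sentences $P\mathsf c$. Each finite subset of the result is satisfied in a standard model over $T$. So the whole set is consistent, hence satisfied in a model, and the truth sets of the sentences $P\mathsf c$ provide the valuation required for (1).
\end{proof}

\section{Cuts and Blocks}

A \emph{cut} of $T$ is an initial segment, possibly $\emp$ or $T$. The cuts form a chain $\K(T)$ under inclusion. For a cut $I$ put $I^-=\tF I$ and $I^+=\tH I$. Thus $I^-$ results from removing the greatest element of $I$, and $I^+$ from adding the least element of $T-I$. If the element in question does not exist, the cut is unchanged.

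A \emph{block} is an equivalence class of cuts under the relation of differing by finitely many points. (This is the finite condensation \cite{rose} of $\K(T)$.) Blocks are convex, so they are linearly ordered. Within a block, $^-$ and $^+$ are the predecessor and successor operations, except that they fix the first and last cut respectively, where these exist. The \emph{colour} of a block is $n$ if it has $n+1$ cuts. Otherwise its colour is its order type, which is $\om$, the reverse $\om^*$ of $\om$, or the type $\zeta$ of $\Z$.

The blocks containing $\emp$ and $T$ are the \emph{end blocks}. The remaining blocks form a coloured chain $\sigma=\sigma(T)$, the \emph{skeleton} of $T$. Its members of colour $0$ are the \emph{gaps} of $T$. For instance $\sigma(\R)$ is a copy of $\R$ in colour $1$, while $\sigma(\Q)$ is a copy of $\R$ with the rationals coloured $1$ and the irrationals coloured $0$.

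A \emph{cut structure} is a chain $C$ with distinct endpoints $0,1$ and partial unary operations $^-$ and $^+$. A finite one is a \emph{pattern}. Any set of cuts of $T$ containing $\emp$ and $T$ is a cut structure, with each operation defined when its value lies in the set. An \emph{embedding} of cut structures is a strictly increasing map that preserves the endpoints, and preserves the operations wherever they are defined in its domain. The \emph{diagram} of $C$ has a variable $p_i$ for each $i\in C$, and consists of the formulas
\[
\Box\neg p_0,\quad \Box p_1,\quad \Box(\tF p_i\to p_i),\quad \lozenge(p_j\land\neg p_i)\ \text{ for }i<j,
\]
together with $\Box(p_{i^-}\leftrightarrow\tF p_i)$ and $\Box(p_{i^+}\leftrightarrow\tH p_i)$ whenever these are defined. The valuations over $T$ that satisfy the diagram are just the embeddings of $C$ into $\K(T)$.

A cut $I$ is \emph{$\kappa$-thick} if the following both hold.
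\begin{itemize}
\item If $I$ has no greatest element, then each non-empty final segment of $I$ has at least $\kappa$ points.
\item If $T-I$ has no least element, then each non-empty initial segment of $T-I$ has at least $\kappa$ points.
\end{itemize}
A block is $\kappa$-thick if all its cuts are. Every cut is $\aleph_0$-thick, so this notion can be ignored for countable signatures. Its use rests on the following fact.
\begin{equation}\label{cofinal}
\parbox{0.85\textwidth}{A non-empty chain whose non-empty final segments all have at least $\kappa$ points has $\kappa$ pairwise disjoint cofinal subsets.}
\end{equation}
To see this, pass to a non-empty final segment of least size $\lambda$. List in order type $\lambda$ the pairs $(t,\alpha)$ with $t$ in this segment and $\alpha<\kappa$. For each pair in turn, put an unused point above $t$ into the $\alpha$th set.

\begin{lemma}\label{extend}
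Let $S$ and $T$ be time flows, $A$ a Boolean subalgebra of $\wp S$ of size at most $\kappa$, and $C=A\cap\K(S)$. Suppose that $A$ is finite, or that each non-empty member of $A$ includes a non-empty difference of two members of $C$. Then any embedding $h:C\to\K(T)$ with $\kappa$-thick values extends to a Boolean homomorphism $h:A\to\wp T$ such that $h(\tF X)=\tF h(X)$ whenever $X,\tF X\in A$, and likewise for $\tP$.
\end{lemma}

\begin{proof}
For $t\in T$ let
\[
\Phi_t=\{J-I: I,J\in C\text{ and }t\in h(J)-h(I)\}.
\]
This family of non-empty sets contains $S$ and is closed under finite intersections. Any choice of ultrafilters $u_t\supseteq\Phi_t$ of $A$ gives a Boolean homomorphism $h(X)=\{t:X\in u_t\}$. It extends the given map, because $\Phi_t$ contains $I$ if $t\in h(I)$, and contains $S-I$ otherwise.

We now make the choice. Divide $T$ into convex \emph{fibres}, putting two points in the same fibre if they belong to the same sets $h(I)$ with $I\in C$. Mark one point in each fibre. For non-empty $X$ with $X,\tF X\in A$, put
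\[
J_X=X\cup\tF X\in C,\qquad Z_X=h(J_X)-\bigcup\{h(I):I\in C,\ I\subsetneq J_X\}.
\]
Suppose that $X$ has no greatest element and $Z_X\neq\emp$. Then $J_X^-=J_X$, so $h(J_X)$ has no greatest element, and $Z_X$ is both a fibre and a final segment of $h(J_X)$. By thickness and \eqref{cofinal}, we can assign to all such $X$ pairwise disjoint sets $Y_X$, each cofinal in $Z_X$ and lying above its marked point. For $t\in Y_X$, every member of $\Phi_t$ has the form $J-I$ with $I\subsetneq J_X\sub J$, and so meets $X$. We can therefore choose $u_t$ to contain $X$. Carry out the mirror image of this construction below the marked points, and choose the remaining $u_t$ arbitrarily.

Now take any non-empty $X$ with $X,\tF X\in A$. We show that $h(X)$ is cofinal in $h(J_X)$. There are three cases.
\begin{itemize}
\item If $X$ has a greatest element $s$, then $\{s\}=J_X-J_X^-$, where $J_X^-=\tF X\in C$. So $h(X)$ includes the non-empty set $h(J_X)-h(J_X)^-$, which consists of the greatest element of $h(J_X)$.
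\item If $X$ has no greatest element and $Z_X\ne\emp$, then $h(X)$ includes $Y_X$.
\item If $Z_X=\emp$, then $C$ is infinite, so the second alternative of the hypothesis holds. Hence $h$ takes non-empty sets to non-empty sets. Any $t\in h(J_X)$ lies in some $h(I)$ with $I\subsetneq J_X$, and then $h(X-I)$ contains a point of $h(X)$ above $t$.
\end{itemize}
It follows that $\tF h(X)=h(J_X)^-=h(J_X^-)=h(\tF X)$. The case $X=\emp$ is trivial, and the argument for $\tP$ is the mirror image.
\end{proof}

\begin{corollary}\label{move}
Let a set $\Gamma$ of at most $\kappa$ propositional formulas be satisfied over $S$ by $V$. Let $A'$ be a Boolean subalgebra of $\wp S$ that is closed under $\tF$ and $\tP$ and contains all singletons and all values of $V$. Then there is a union $C\sub A'$ of at most $\kappa$ blocks of $S$, including the end blocks, such that $\Gamma$ is satisfiable over $T$ whenever $C$ has an embedding into $\K(T)$ with $\kappa$-thick values.
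\end{corollary}

\begin{proof}
Let $\Gamma$ be satisfied at $s_0$. By closing off in $\om$ steps, find a subalgebra $A$ of $A'$ of size at most $\kappa$ that is closed under $\tF$ and $\tP$, contains $\{s_0\}$ and the values of the variables of $\Gamma$, and contains a singleton subset of each of its non-empty members. Put $C=A\cap\K(S)$. A singleton $X\in A$ is the difference of the cuts $X\cup\tF X$ and $\tF X$, so Lemma \ref{extend} applies. The resulting valuation $h\circ V$ satisfies $\Gamma$ on the non-empty set $h(\{s_0\})$.
\end{proof}

The finite case of Lemma \ref{extend} gives a way of finding axioms for $\Lambda_T$. Call a set \emph{$V$-definable} if it is $V(\ph)$ for some $\ph$.

\begin{lemma}\label{axioms}
Let $\Lambda$ be a normal tense logic with $\Lin\sub\Lambda\sub\Lambda_T$. Suppose that whenever a valuation $V$ over a flow $S$ gives all members of $\Lambda$ the value $S$, every pattern of $V$-definable cuts of $S$ embeds into $\K(T)$. Then $\Lambda=\Lambda_T$.

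In particular, $\Lambda_T$ is axiomatised over $\Lin$ by the negated conjunctions of the diagrams of those patterns that do not embed into $\K(T)$.
\end{lemma}

\begin{proof}
If $\ph$ is $\Lambda$-consistent, then $\{\ph\}\cup\{\Box\psi:\psi\in\Lambda\}$ is $\Lin$-consistent, so is satisfied by some $V$ over some $S$. Let $A$ be the finite Boolean algebra generated by the values of the subformulas of $\lozenge\ph$. Its cuts form a pattern that embeds into $\K(T)$. Lemma \ref{extend}, with $\kappa=\aleph_0$, yields a valuation over $T$ that gives $\lozenge\ph$ the value $h(S)=T$. So $\neg\ph\notin\Lambda_T$. This proves the first statement, and the logic described in the second satisfies its hypothesis.
\end{proof}

\section{Strong completeness over replete flows}

A \emph{limit} of $T$ is a partition $x=(D,E)$ of $\K(T)$ into two non-empty unions of blocks, with $D$ lying below $E$. For a block $a$ we write $a<x$ if $a\sub D$, and $x<a$ otherwise. We have $\bigcup D=\bigcap E$, since a point in the difference would give a cut in $D$ and a cut in $E$ differing by that point alone. So either $E$ has a least member and $D$ has no greatest, or $D$ has a greatest member and $E$ has no least.

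Let $\ell(K)$ and $r(K)$ be the numbers of cuts below and above $K$ within its block. For $1\le k<\om$, call $K$ a \emph{$k$-sample} of the colour
\[
\begin{array}{llll}
n & \text{if }\ell(K)=0,\ r(K)=n;\qquad & \om & \text{if }\ell(K)=0,\ r(K)\ge k;\\[2pt]
\zeta & \text{if }\ell(K)\ge k,\ r(K)\ge k; & \om^* & \text{if }\ell(K)\ge k,\ r(K)=0.
\end{array}
\]
Every block of colour $c$ contains a cut that is a $k$-sample of $c$ for all $k$. We fix one and call it the \emph{base} of the block. A colour $c$ \emph{accumulates} at $x=(D,E)$ if, for all $k$, all $I\in D$ and all $J\in E$, some $k$-sample of $c$ lies strictly between $I$ and $J$. Let $B(x)$ be the set of these colours. It is non-empty: if $\zeta\notin B(x)$, then on the side of $x$ that has no extreme cut, the blocks sufficiently near $x$ have bounded finite size, and one of these sizes accumulates.

Embeddings of coloured chains are required to preserve order and colour. We write $\col(Z)$ for the set of colours occurring in $Z$, and call $Z$ a \emph{$B$-chain} if $\col(Z)\sub B$. A non-empty convex subset $F$ of $\sigma$ is a \emph{$\kappa$-full interval} if every $\col(F)$-chain of size at most $\kappa$ embeds into the set of $\kappa$-thick members of $F$. It \emph{touches} $x$ if there is no block $b$ with $F<b<x$ or $x<b<F$. The flow $T$ is \emph{$\kappa$-replete} if:
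\begin{enumerate}[(R1)]
\item every limit $x$ is touched by a $\kappa$-full interval $F$ with $B(x)\sub\col(F)$;
\item every block that is not $\kappa$-thick belongs to a $\kappa$-full interval.
\end{enumerate}

When $\kappa=\aleph_0$ we just say \emph{full} and \emph{replete}, and (R2) is vacuous. A \emph{shuffle} of $B$ is a copy of $\Q$ coloured from $B$ with each colour dense. Every countable $B$-chain embeds into it, so $F$ is full iff it includes a shuffle of $\col(F)$. Thus $\R$ and $\Q$ are replete, since $F$ can be taken to be the whole skeleton.

\begin{theorem}\label{main}
A time flow $T$ is $\kappa$-replete iff $\el_T$ is strongly complete over $T$ in every signature of size at most $\kappa$. If $T$ is not $\kappa$-replete, then no logic is sound and strongly complete over $T$ in any signature having a unary predicate symbol and $\kappa$ constants.
\end{theorem}

The proof occupies the rest of this section. By Corollary \ref{transfer} we have to show that $T$ is $\kappa$-replete iff it is $\kappa$-compact. A finite flow is $\kappa$-replete vacuously, and is $\kappa$-compact by Tychonoff's theorem. So let $T$ be infinite, making its two end blocks distinct.

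For each limit $x$ choose a $B(x)$-chain $\eta_x$ into which every $B(x)$-chain of size at most $\kappa$ embeds, such as a sum of copies of all of them. When $\kappa=\aleph_0$, take a shuffle of $B(x)$. Form a coloured chain $\Sigma$ by inserting $\eta_x$ into $\sigma$ at $x$, for every $x$. We regard the end blocks as lying below and above $\Sigma$. Call $Y\sub\Sigma$ \emph{universal} if every subset of $\Sigma$ of size at most $\kappa$ embeds into $Y$. Let $\sigma_\kappa$ be the set of $\kappa$-thick members of $\sigma$.

For a coloured chain $W$, let $C_W$ be the cut structure obtained by replacing each element of $W$ by a copy of a block of that colour, and attaching the end blocks of $T$ at the two ends. Its operations are total. So an embedding of $C_W$ into $\K(T)$ maps blocks onto blocks of the same colour. It induces an embedding of $W$ into $\sigma$, and every embedding of $W$ into $\sigma$ arises in this way.

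\begin{lemma}\label{finsat}
If $W\sub\Sigma$, then the diagram of $C_W$ is finitely satisfiable over $T$.
\end{lemma}

\begin{proof}
Let $C$ be a finite part of $C_W$ containing its endpoints. We embed $C$ into $\K(T)$. Members of $C$ that come from blocks of $T$ are sent to themselves. The others come from finitely many chains $\eta_x$. For each of these limits $x=(D,E)$ choose $I\in D$ and $J\in E$, so that the resulting open intervals of $\K(T)$ are pairwise disjoint and avoid the cuts already used. This is possible because there is a block between any two limits.

Fix one such $x$. By symmetry we may assume that $D$ has no greatest member and $J$ is the least member of $E$. Let $w_1<\dots<w_n$ be the elements of $\eta_x$ whose blocks meet $C$. Take $k$ so large that the members of $C$ in these blocks lie within $k$ steps of the bases. By the definition of $B(x)$, we can successively choose $k$-samples $K_1\subsetneq\dots\subsetneq K_n$ of the colours of the $w_i$, lying in $D$ above $I$, with at least $2k$ cuts between any two of $I,K_1,\dots,K_n$. Send a member of $C$ that is $m$ steps above or below the base of $w_i$ to the cut $m$ steps above or below $K_i$. The definition of a sample ensures that this cut exists and that the operations of $C$ are preserved. The spacing ensures that order is preserved.
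\end{proof}

\begin{lemma}\label{compact}
$T$ is $\kappa$-compact iff its end blocks are $\kappa$-thick and $\sigma_\kappa$ is universal.
\end{lemma}

\begin{proof}
Let $T$ be $\kappa$-compact, and let $W\sub\Sigma$ have size at most $\kappa$. For each $i\in C_W$ with $i^-=i$, take new variables $q_{i\alpha}$ for $\alpha<\kappa$, and add to the diagram of $C_W$ the formulas
\[
\Box(p_i\to\tF(p_i\land q_{i\alpha})),\qquad \Box\neg(q_{i\alpha}\land q_{i\beta})\quad(\alpha\ne\beta).
\]
For each $i$ with $i^+=i$ add their mirror images, with $\neg p_i$ in place of $p_i$ and with further new variables. The resulting set is finitely satisfiable, by Lemma \ref{finsat} and the countable case of \eqref{cofinal}. A valuation satisfying it embeds $C_W$ into $\K(T)$, and the added formulas make all the values $\kappa$-thick. So the end blocks are $\kappa$-thick and $W$ embeds into $\sigma_\kappa$.

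For the converse, let $\Gamma$ be finitely satisfiable over $T$ and of size at most $\kappa$. For each finite $\xi\sub\Gamma$ choose a valuation $V_\xi$ satisfying $\xi$. Let $S$ be the ultrapower of $T$ by an ultrafilter containing $\{\xi:\gamma\in\xi\}$ for each $\gamma\in\Gamma$. The ultraproducts $[X_\xi]$ of families of subsets of $T$ form a Boolean algebra $A'\sub\wp S$ containing all singletons. By \L o\'s's theorem, $\tF$ and $\tP$ act on $A'$ coordinatewise, and $V(p)=[V_\xi(p)]$ satisfies $\Gamma$. Let $C\sub A'$ be given by Corollary \ref{move}.

The map taking a cut $I$ of $T$ to its ultrapower $I^*$ embeds $\K(T)$ into $\K(S)$, and takes blocks onto blocks. Consider a block in $C$ that does not arise in this way, with colour $c$ and base $K=[K_\xi]$. Putting
\[
D=\{I:I^*\subsetneq K\},\qquad E=\{J:K\subsetneq J^*\}
\]
defines a limit $x$ of $T$. Given $k$, $I\in D$ and $J\in E$, \L o\'s's theorem shows that almost every $K_\xi$ is a $k$-sample of $c$ lying strictly between $I$ and $J$. So $c\in B(x)$.

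Thus the blocks in $C$ that determine a given limit $x$ form a chain that embeds into $\eta_x$. Hence $C$ is isomorphic to $C_W$ for some $W\sub\Sigma$ of size at most $\kappa$. By hypothesis $C$ then embeds into $\K(T)$ with $\kappa$-thick values, so $\Gamma$ is satisfiable over $T$.
\end{proof}

It remains to identify the universal subsets of $\Sigma$. For blocks $a<b$, let $(a,b)$ be the set of elements of $\Sigma$ strictly between them, and let $\Omega(a,b)$ be the set of limits between them. Identifying a limit with the set of blocks below it makes the set of all limits a closed subspace of a power of the two-point space. So it is compact, and the sets $\Omega(a,b)$ are closed and open. We need three observations.
\begin{enumerate}[(a)]
\item \emph{If $c\notin B(x)$, then there are blocks $a<x<b$ with $c\notin\col((a,b))$.} Take $k,I,J$ witnessing that $c$ does not accumulate at $x$, and let $a,b$ be the blocks of $I,J$. No block between them has colour $c$, and the same witnesses serve for every limit in $\Omega(a,b)$. It follows that $\{x:c\in B(x)\}$ is closed.
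\item \emph{If the sets $\Omega(a_i,b_i)$ cover $\Omega(a,b)$, then the sets $(a_i,b_i)$ and $\{b_i\}$ cover $(a,b)$.} This is clear for elements of the chains $\eta_x$. For a block, consider the limit immediately below it.
\item \emph{If $Z\sub\Sigma$ is non-empty and convex, and no block lies strictly between $Z$ and $\eta_x$, then $Z\cup\eta_x$ is convex.} For if an element of some $\eta_y$ lay between them, then so would a block separating $y$ from $x$.
\end{enumerate}

The \emph{basin} $N(x)$ of a limit $x$ is the largest convex $B(x)$-chain in $\Sigma$ that includes $\eta_x$. Its set of colours is $B(x)$. A \emph{word} is a finite coloured chain, possibly empty. It \emph{occurs} in any chain into which it embeds.

\begin{lemma}\label{absorb}
Let $Z\sub\Sigma$ be a non-empty convex $B$-chain. Suppose that, whenever $a$ and $b$ are blocks with $a<Z<b$, every word over $B$ occurs in $(a,b)$. Then $Z$ is included in a basin.
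\end{lemma}

\begin{proof}
Take blocks $a<Z<b$ and a finite non-empty $B_0\sub B$. We show that the closed set
\[
\{x\in\Omega(a,b):B_0\sub B(x)\}
\]
is non-empty. Otherwise, by (a), (b) and compactness, $(a,b)$ is covered by finitely many convex sets, say $m$ of them, each of which is a singleton or omits a colour from $B_0$. Let $u$ be a word listing $B_0$. In an occurrence of $u^{m+1}$ in $(a,b)$, two of the copies of $u$ begin in the same one of these sets. That set is not a singleton and includes a copy of $u$, a contradiction.

These closed sets therefore have the finite intersection property, and some $x$ belongs to all of them. Then $B\sub B(x)$, and no block separates $Z$ from $\eta_x$. By (c), $Z\sub N(x)$.
\end{proof}

If $Z$ is the union of a chain of basins, then every word over $\col(Z)$ occurs in $Z$. So by Lemma \ref{absorb} and Zorn's lemma, every basin is included in a maximal one.

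Let $N$ be a maximal basin and $\theta$ a countable chain with $\col(\theta)=\col(N)$. Then:
\begin{equation}\label{middle}
\parbox{0.85\textwidth}{Under any embedding of a chain $\theta+W+\theta$ into $N$, the image of $W$ meets no other maximal basin.}
\end{equation}
Indeed, another maximal basin $N'$ is convex and extends beyond $N$ on one side. If it met the image of $W$, it would include one of the copies of $\theta$. Then $N\cup N'$ would be a convex $\col(N')$-chain, giving $N\sub N'$.

\begin{lemma}\label{universal}
A set $Y\sub\Sigma$ is universal iff:
\begin{enumerate}[\rm(U1)]
\item $Y$ contains every element of $\Sigma$ that lies in no basin; and
\item for each maximal basin $N$, every $\col(N)$-chain of size at most $\kappa$ embeds into $Y\cap N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (U1) and (U2). By \eqref{middle}, no maximal basin is covered by the others. Among three convex sets with a common element, one is covered by the other two, so each element lies in at most two maximal basins. Remove from each maximal basin $N$ the elements that belong to a maximal basin extending further to the left. The resulting sets $N^\circ$ are convex and pairwise disjoint, and they cover all basins.

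Now let $W\sub\Sigma$ have size at most $\kappa$. By (U2), applied to $\theta+(W\cap N^\circ)+\theta$, and by \eqref{middle}, each $W\cap N^\circ$ embeds into $Y\cap N^\circ$. By (U1), combining these maps with the identity on the rest of $W$ embeds $W$ into $Y$.

For the converse, let $Z$ be a maximal basin, or the singleton of an element lying in no basin. Write $\Sigma=L+Z+R$. There are only countably many words, so we can choose countable sets $L_0\sub L$ and $R_0\sub R$ in which the same words occur as in $L$ and $R$ respectively.

\medskip\noindent
\emph{Claim. If $\col(\theta)=\col(Z)$, then $\theta+R_0$ does not embed into $R$, and $L_0+\theta$ does not embed into $L$.}

\medskip
By symmetry it suffices to refute the first embedding, so suppose it exists. Let $B$ be the set of colours $c$ such that $cw$ occurs in $R$ whenever the word $w$ does. Any element of $R$ lying at or before a point of the image of $\theta$ is followed by a copy of $R_0$, so has its colour in $B$. Hence $\col(Z)\sub B$, and the largest initial segment $M$ of $R$ with $\col(M)\sub B$ is non-empty.

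We verify the hypothesis of Lemma \ref{absorb} for $Z\cup M$. Take blocks $a<Z\cup M<b$ and a word $u$ over $B$. By the definition of $B$, the word $uw$ occurs in $R$ whenever $w$ does. If $b$ is the upper end block, then $u$ occurs in $R\sub(a,b)$. Otherwise $b\in R-M$, so some $d\le b$ in $R$ has a colour $c\notin B$. Choose $w$ occurring in $R$ such that $cw$ does not. In an occurrence of $uw$ in $R$, the copy of $w$ cannot lie wholly after $d$. So the copy of $u$ lies before $d$, and hence in $(a,b)$.

Thus $Z\cup M$ is included in a basin. This contradicts the choice of $Z$, and proves the Claim.

\medskip
Now let $Y$ be universal. If $Z=\{e\}$, the Claim shows that any embedding of $L_0+Z+R_0$ into $Y$ fixes $e$. This gives (U1). If $Z=N(x)$, let $W$ be a $B(x)$-chain of size at most $\kappa$, and take a countable $\theta$ with $\col(\theta)=B(x)$. As $\theta+W+\theta$ embeds into $\eta_x$, the chain
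\[
L_0+\theta+W+\theta+R_0
\]
embeds into $\Sigma$, and therefore into $Y$. By the Claim, the image of $W$ meets neither $L$ nor $R$. This gives (U2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{compact} and \ref{universal}, $T$ is $\kappa$-compact iff its end blocks are $\kappa$-thick and $Y=\sigma_\kappa$ satisfies (U1) and (U2).

Assume these conditions. For each maximal basin $N$, (U2) makes $N\cap\sigma$ a $\kappa$-full interval with the same colours as $N$. It touches every $x$ with $N(x)\sub N$, so (R1) holds. A block that is not $\kappa$-thick belongs to $\sigma$, and by (U1) to some maximal basin. So (R2) holds.

Conversely, let $T$ be $\kappa$-replete. We first show that, for any $\kappa$-full interval $F$, the convex hull $\widetilde F$ of $F$ in $\Sigma$ is included in a basin. Choose $e_0<e_1<\dots<e_\om$ in $F$ so that each colour of $F$ is taken by infinitely many $e_n$. Let $y$ be the least limit above all $e_n$ with $n<\om$. Then $\eta_y\sub\widetilde F$. A colour $c$ of $\widetilde F$ either occurs in $F$ or accumulates at a limit between two members of $F$. In both cases, for each $k$, some block in $F$ contains a $k$-sample of $c$. So does every block of the same colour as that one, including infinitely many $e_n$. Hence $c\in B(y)$. This shows that $\widetilde F\sub N(y)$.

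It now follows from (R2) that every block which is not $\kappa$-thick lies in a basin. So the end blocks are $\kappa$-thick, and (U1) holds, since an element of $\Sigma$ lying in no basin must belong to $\sigma$.

For (U2), let $N(x)$ be maximal. Take $F$ as given by (R1) for $x$, and $y$ as above. Then $B(x)\sub\col(F)\sub B(y)$, and $\widetilde F\cup\eta_x$ is convex by (c). So $N(x)\cup N(y)$ is a convex $B(y)$-chain, giving $N(x)\sub N(y)$. By maximality these basins are equal, so $F\sub N(x)$. Since $F$ is $\kappa$-full, (U2) follows.
\end{proof}

\section{Axiomatisability and non-axiomatisability}

We now work in the signature $\cL_0$, unless another is mentioned.

\begin{theorem}\label{dichotomy}
If a time flow $T$ is effectively compact, then $\Val(T)=\el_T$. Otherwise $\Val(T)$ is $\Pi^1_1$-hard. Consequently $\Val(T)$ is recursively axiomatisable iff $T$ is effectively compact and $\Lambda_T$ is r.e.
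\end{theorem}

\begin{proof}
The first statement follows from soundness and Lemma \ref{reduce}. The third follows from the other two: $\el_T$ is r.e.\ if $\Lambda_T$ is, and the substitution used in Corollary \ref{transfer} reduces $\Lambda_T$ to $\Val(T)$.

For the second, let $\Gamma$ be r.e.\ and finitely satisfiable over $T$, but not satisfiable over $T$. List the propositional formulas without repetition as $\psi_0,\psi_1,\dots$, so that the connectives act on indices by primitive recursive functions $f_\neg,f_\land,f_\tG,f_\tH$. Take a primitive recursive $g$ with $\Gamma=\{\psi_{g(n)}:n<\om\}$. Let $\nu$ be the conjunction of the axioms of Robinson arithmetic in $0,{}',+,\times$ and the universal closures of finitely many recursion equations defining these five functions, using auxiliary function symbols as needed. In any classical model of $\nu$, the five function symbols take their intended values on the numerals $\bar n$.

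With $P$ a binary predicate symbol, let $\mu$ be the conjunction of $\nu$ and the sentences
\begin{enumerate}[(i)]
\item $\Box\forall y\forall x\,\big(P(y,f_O(x))\leftrightarrow O\,P(y,x)\big)$, for $O=\neg,\tG,\tH$;
\item $\Box\forall y\forall x\forall z\,\big(P(y,f_\land(x,z))\leftrightarrow P(y,x)\land P(y,z)\big)$;
\item $\forall y\lozenge\forall x\forall z\,\big(z+x\id y\to P(y,g(x))\big)$.
\end{enumerate}
In any model, a formula with no predicate symbols or modalities has truth set $T$ or $\emp$, according to its classical truth value in $U$. This follows by induction, since $\bigsqcap$ agrees with intersection on subsets of $\{T,\emp\}$.

Suppose that $\mu$ holds at some time in a model over $T$. Then $U$ classically satisfies $\nu$. We claim that every $a\in U$ is the value of a numeral. If $a$ is not, then by repeatedly taking predecessors we can write $a=b_n+\bar n$ for each $n$. Define a valuation by $V(\psi_m)=|P|(a,\bar m)$ when $\psi_m$ is a variable. By (i), (ii) and \eqref{inst}, this equation holds for all $m$. By (iii) and \eqref{inst}, there is a single time belonging to $V(\psi_{g(n)})$ for every $n$. So $\Gamma$ is satisfiable, a contradiction. Thus $(U,0,{}',+,\times)$ is isomorphic to the standard model of arithmetic $\mathcal N$.

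On the other hand, for each $n$ there is a valuation $V_n$ over $T$ satisfying $\psi_{g(0)},\dots,\psi_{g(n)}$. Give the function symbols of $\nu$ their intended meanings on $\om$, and put $|P|(n,m)=V_n(\psi_m)$. This defines a standard model over $T$ in which $\mu$ holds, however the remaining symbols are interpreted.

Let $\chi$ be a sentence of arithmetic with one extra unary function symbol not occurring in $\mu$. We have shown that $\mu\to\chi$ belongs to $\Val(T)$ iff $\chi$ is true in $(\mathcal N,\alpha)$ for every $\alpha:\om\to\om$. The set of such $\chi$ is $\Pi^1_1$-complete.
\end{proof}

A chain is \emph{scattered} if it includes no copy of $\Q$.

\begin{corollary}\label{scattered}
If $T$ is infinite and scattered, then $\Val(T)$ is $\Pi^1_1$-hard. If $T$ is also a recursive order, such as $\Z$ or $\om$, then $\Val(T)$ is $\Pi^1_1$-complete.
\end{corollary}

\begin{proof}
Take a recursive dense chain with endpoints as a cut structure whose operations are nowhere defined. Its diagram is finitely satisfiable over any infinite $T$. An embedding of it into $\K(T)$ would give a densely ordered family of disjoint non-empty intervals of $T$, and hence a copy of $\Q$. So $T$ is not effectively compact. For recursive $T$, Lemma \ref{reduce} shows that satisfiability of a formula in a model over $T$ is a $\Sigma^1_1$ condition.
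\end{proof}

The hardness argument of Theorem \ref{dichotomy} applies unchanged to any finite set of further connectives interpreted by operations on $\wp T$. It shows that Goldblatt's theorem cannot be extended to the connectives Until and Since. Using these, $\Box(\mathbf U(\top,\neg p)\land\mathbf S(\top,\neg p))$ says over $\R$ that the truth set of $p$ has no accumulation point. Together with
\[
\tF\tG\neg p,\quad \tF p,\quad \tF(p\land\tF p),\quad \tF(p\land\tF(p\land\tF p)),\quad\dots
\]
it forms a recursive set that is finitely satisfiable but not satisfiable over $\R$. So admissible validity over $\R$ in that language is $\Pi^1_1$-hard.

For a large class of flows, repleteness also settles the question of axiomatisability.

\begin{theorem}\label{finite}
Suppose that the finite blocks of $T$ have bounded size. If $T$ is replete, then $\el_T$ is recursively axiomatisable and strongly complete over $T$. Otherwise $\Val(T)$ is $\Pi^1_1$-hard.
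\end{theorem}

\begin{proof}
A finite flow is replete and has a decidable propositional logic, so let $T$ be infinite. We use the notation of Section 5, with $\kappa=\aleph_0$.

Since $\Sigma$ has finitely many colours, (a) gives for each limit $x$ two blocks $a<x<b$ with $(a,b)\sub N(x)$. By compactness and (b), finitely many maximal basins $N(x_1),\dots,N(x_m)$ cover all but finitely many elements of $\Sigma$. By \eqref{middle} there are no other maximal basins. Let $Y$ consist of $\eta_{x_1},\dots,\eta_{x_m}$ and the elements lying in no basin. It is universal by Lemma \ref{universal}, and it is a finite sum of shuffles and singletons.

Thus $C_Y$ has a recursive presentation, and its diagram is r.e. The diagram is finitely satisfiable by Lemma \ref{finsat}. If $T$ is effectively compact, then $Y$ embeds into $\sigma$. So $\sigma$ is universal, $T$ is $\aleph_0$-compact by Lemma \ref{compact}, and $T$ is replete. The last statement now follows from Theorem \ref{dichotomy}.

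In view of Theorem \ref{main}, it remains to show that $\Lambda_T$ is r.e. By Lemma \ref{axioms}, it suffices to decide which patterns embed into $\K(T)$. By universality of $Y$ and Lemma \ref{finsat}, a pattern of size $n$ does so iff it embeds into $C_w$ for some word $w$ of length at most $n$ occurring in $Y$. The finite list of these words can be computed from $n$. Embeddability into $C_w$ is decidable, because the part of the image lying in an infinite block can always be moved onto a run of consecutive cuts containing the base.
\end{proof}

For $g<\om$, let $\mathrm{Gap}_g$ be the formula
\[
\neg\Big(\lozenge p_0\land\lozenge\neg p_g\land\bigwedge_{i<g}\lozenge(p_{i+1}\land\neg p_i)\land
\bigwedge_{i\le g}\Box\big((p_i\leftrightarrow\tF p_i)\land(p_i\leftrightarrow\tH p_i)\big)\Big).
\]
It denies that $p_0,\dots,p_g$ define an increasing sequence of $g+1$ gaps.

\begin{corollary}\label{dense}
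Let $T$ be dense and without endpoints.
\begin{enumerate}[\rm(1)]
\item If $T$ has exactly $g$ gaps, with $g$ finite, then the extension of $\el_\Q$ by the scheme $\mathrm{Gap}_g$ is sound and strongly complete over $T$. For $g=0$ this logic is $\el_\R$.
\item If the chain of gaps of $T$ is not scattered, then $\el_\Q$ is sound and strongly complete over $T$.
\item If the chain of gaps is infinite and scattered, then $\Val(T)$ is $\Pi^1_1$-hard.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the colours $0$ and $1$ occur or accumulate. In case (1), each $B(x)$ is $\{1\}$. The gaps divide $\sigma$ into $g+1$ full intervals of colour $1$, and each limit is touched by one of them. In case (2), $\sigma$ itself is full. Indeed, for a countable $\{0,1\}$-chain $W$, embed the lexicographic product $W\times2$ into the gaps. Send $w$ to the first of its two gaps if it has colour $0$, and otherwise to a block of colour $1$ between them. So $T$ is replete in both cases. In case (3), a monotone sequence of gaps yields a limit $x$ with $0\in B(x)$, while no full interval contains a gap. So $T$ is not replete, and Theorem \ref{finite} applies.

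To identify $\Lambda_T$ in the first two cases, use Lemma \ref{axioms}. Let $V$ make $\Lambda_\Q$ true throughout a flow $S$. Then $S$ has no endpoints, so its end blocks have colour $0$. The $V$-definable cuts form a union of blocks. As $\tF p\to\tF\tF p$ belongs to $\Lambda_\Q$, they satisfy $I^{--}=I^-$, so these blocks have colours $0$ and $1$. If all instances of $\mathrm{Gap}_g$ hold, at most $g$ of them are gaps. In either case, any finitely many of these blocks other than the end blocks embed into $\sigma(T)$, as required. For $g=0$ the same argument applies to $\R$, so $\Lambda_T=\Lambda_\R$.
\end{proof}

The flow $\R$ is not $\aleph_1$-replete, since $\om_1$ does not embed into it. So the countability assumption in Goldblatt's theorem is necessary. But let $T$ be the Dedekind completion of a $\kappa^+$-saturated dense order without endpoints. Every chain of size $\kappa$ embeds into every non-empty open interval of $T$, so $T$ is $\kappa$-replete. Hence $\el_\R$ is strongly complete over this $T$ in signatures of size $\kappa$.

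\begin{corollary}\label{discrete}
Let every point of $T$ have an immediate successor and an immediate predecessor. If $T$ is scattered, then $\Val(T)$ is $\Pi^1_1$-hard. Otherwise the least logic containing the instances of $\Lin$, of $p\land\tH p\to\tF\tH p$, and of its mirror image is sound and strongly complete over $T$.
\end{corollary}

\begin{proof}
The scattered case is covered by Corollary \ref{scattered}. Only the colours $0$ and $\zeta$ occur or accumulate, and there is a gap between any two blocks of colour $\zeta$. If $T$ is not scattered, then the blocks of colour $\zeta$ include a copy of $\Q$. As in Corollary \ref{dense}(2), $\sigma$ is then full, so $T$ is replete.

Let $V$ make all instances of the two axioms true throughout $S$. The instances with $p=\top$ show that $S$ has no endpoints. For a $V$-definable cut $I$, the instances for $I$ and $S-I$ show that $I^-\ne I$ iff $I^+\ne I$. So the blocks of definable cuts have colours $0$ and $\zeta$, and Lemma \ref{axioms} applies.
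\end{proof}

Without the bound in Theorem \ref{finite}, our criterion for recursive axiomatisability is the recursion-theoretic one of Theorem \ref{dichotomy}. We finish by showing that it can hold when repleteness fails.

\begin{theorem}\label{example}
There is a countable time flow $T$ such that $\Val(T)$ is recursively axiomatisable, but no logic is sound and strongly complete over $T$.
\end{theorem}

\begin{proof}
Let $\Theta$ be a sum, indexed by $\Q$, of orders of types $1,\om,\om^*,\zeta$, with each type used densely. Its skeleton is full, with colour set $B_0=\{0,1,\om,\om^*,\zeta\}$. Fix a recursive bijection $q\mapsto n_q$ from $\Q$ onto $\{2,3,\dots\}$. For $d$ in the extended real line $\overline\R$, let $S_d=\Theta+n_d+\Theta$ if $d\in\Q$, and $S_d=\Theta$ otherwise. For $\Q\cup\{-\infty,\infty\}\sub X\sub\overline\R$, put
\[
T_X=\sum_{d\in X}S_d .
\]
By completeness of $\overline\R$, the blocks of $T_X$ are the blocks of its summands, end blocks included, together with one gap for each $d\notin X$.

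For every $X$ the end blocks of $T_X$ have colour $0$. The words occurring in its skeleton are those in which the letters $n_q$ appear in strictly increasing order of $q$. So the same patterns embed into all the $\K(T_X)$. Moreover this set of patterns is decidable. For if a pattern of size $n$ is embedded into $C_w$, then its image misses some cut in any block of finite colour at least $n$, and that letter of $w$ can be replaced by the two letters $\om\,\om^*$. So only finitely many words need be tested, as in Theorem \ref{finite}. By Lemma \ref{axioms}, all the $T_X$ have the same propositional logic, and it is r.e.

Each colour $n_q$ belongs to just one block, so $B(x)\sub B_0$ for every limit $x$. In $T_{\overline\R}$, the blocks of each summand, apart from the block of colour $n_d$ and the end blocks of the whole flow, form one or two full intervals with colour set $B_0$. Every limit is adjacent to a block, and so is touched by one of these intervals. Thus $T_{\overline\R}$ is replete, and hence $\aleph_0$-compact.

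Let $\Gamma$ be an r.e.\ set that is finitely satisfiable over the flows $T_X$. It is then satisfiable over $T_{\overline\R}$. By Corollary \ref{move}, it is satisfiable over every $T_X$ that includes a certain countable family of summands. There are only countably many such $\Gamma$, so some countable $X$ makes $T=T_X$ effectively compact. By Theorem \ref{dichotomy}, $\Val(T)$ is recursively axiomatisable.

Finally take $d\notin X$, and let $x$ be the limit immediately below the gap at $d$. Any convex subset of $\sigma(T)$ that touches $x$ and has more than one element contains a block of some colour $n_q$. This colour occurs only once, so the subset is not full. Hence $T$ is not replete, and Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
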